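\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ball}[1]{\overline{\mathbb{B}}_{#1,d}}
\newcommand{\Wmin}[1]{\mathcal{W}^{\mathrm{min}}_{#1}}
\newcommand{\Wmax}[1]{\mathcal{W}^{\mathrm{max}}_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Matrix convex sets, inscribed balls, and simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passer, Shalit and Solel proved that the minimal and maximal matrix convex sets over a compact convex set $K \subseteq \bR^d$ coincide exactly when $K$ is a simplex. We give a short proof of this theorem in its strongest form, where equality is assumed only for $2 \times 2$ matrices. The proof uses supporting hyperplanes and the fact that a positive matrix with a zero on its diagonal has a zero row. We also give a direct derivation of their formula
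\[
\theta(\ball{p}) = d^{1-|1/p-1/2|}
\]
for the dilation constants of the $\ell^p$ balls.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Overview}

This note concerns the question of when a matrix convex set is determined by its first level. Every matrix convex set whose first level is a given compact convex set $K \subseteq \bR^d$ lies between two extreme ones, $\Wmin{}(K)$ and $\Wmax{}(K)$. Passer, Shalit and Solel \cite[Theorem 4.1]{PSS} showed that
\[
K \text{ is a simplex} \iff \Wmax{}(K) = \Wmin{}(K) \iff \Wmax{2^{d-1}}(K) = \Wmin{2^{d-1}}(K).
\]
For polytopes, the first equivalence is due to Fritz, Netzer and Thom \cite{FNT}. The difficulty is to show that equality forces $K$ to be a simplex. In \cite{PSS} this is deduced from two substantial facts. One is the dilation constant of the Euclidean ball \cite{DDSS}. The other is Leichtweiss's theorem \cite{Lei} that simplices are the only convex bodies at Banach--Mazur distance $d$ from the ball, which is the equality case of John's theorem.

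Later work lowered the matrix size. Huber and Netzer \cite{HN} reached size $2$ for polytopes, by a planar computation and an induction over facets and vertex figures. For general $K$, Aubrun, Lami and Palazuelos \cite{ALP} reached a size of order $2^{d/2}$. Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP} then obtained size $2$ as a corollary of their solution of Barker's conjecture on tensor products of cones. They construct a ``kite-square sandwiching'' of every non-simplicial cone and derive from it a violation of a strict CHSH-type inequality. Their argument combines convex geometry, algebraic topology and a long explicit computation.

Our aim is to show that the theorem, for general $K$ and with size $2$, has a direct proof that needs none of these ingredients.

\subsection{Notation and preliminaries}

We write $(M_n)^d_{sa}$ for the $d$-tuples of self-adjoint complex $n \times n$ matrices. For such a tuple $X$, a matrix $P$ and a vector $u \in \bR^d$, put
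\[
u \cdot X = \sum_j u_j X_j, \qquad u \otimes P = (u_1 P, \ldots, u_d P).
\]
For a nonempty compact convex set $K \subseteq \bR^d$ we use the following descriptions from \cite[Section 1.2]{PSS} as definitions:
\begin{align*}
\Wmax{n}(K) &= \big\{ X \in (M_n)^d_{sa} : u \cdot X \leq aI \text{ whenever } \ip{u}{v} \leq a \text{ for all } v \in K \big\}, \\
\Wmin{n}(K) &= \Big\{ \sum_{k=1}^m v_k \otimes P_k : m \geq 1,\ v_k \in K,\ 0 \leq P_k \in M_n,\ \sum_k P_k = I \Big\}.
\end{align*}
Dropping the subscript means taking the union over $n$. Clearly $\Wmin{n}(K) \subseteq \Wmax{n}(K)$, and both constructions commute with invertible affine changes of coordinates. The \emph{dilation constant} of $K$ is
\[
\theta(K) = \inf\{ t > 0 : \Wmax{}(K) \subseteq t \cdot \Wmin{}(K) \}.
\]
A \emph{simplex} is the convex hull of an affinely independent set, and it need not be full-dimensional. The closed unit ball of the $\ell^p$ norm on $\bR^d$ is denoted $\ball{p}$.

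\subsection{Main results}

In Section \ref{sec:simplex} we prove that if $\Wmax{n}(K) = \Wmin{n}(K)$ for a single $n \geq 2$, then $K$ is a simplex (Theorem \ref{thm:simplex}). The argument takes place in the cone $C \subseteq \bR^{d+1}$ over $K$. Equality at level $2$ has two consequences, and both are instances of one observation about $2 \times 2$ matrices (Lemma \ref{lem:key}). First, a supporting hyperplane that is touched by a ball inside $C$ meets $C$ in a facet. Second, taking linear spans commutes with intersecting exposed faces. The normals of the hyperplanes touched by balls always include a basis of $\bR^{d+1}$, and the two consequences show that the dual basis generates $C$.

In Section \ref{sec:balls}, which is independent of Section \ref{sec:simplex}, we prove the other principal result of \cite{PSS}, the formula for $\theta(\ball{p})$ (Theorem \ref{thm:balls}). One explicit decomposition serves for every $p$. It replaces the separate treatment of the diamond and the cube in \cite{PSS}, and the interpolation from those cases.

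Both theorems are known. What we believe to be new is the proof in Section \ref{sec:simplex}, while Section \ref{sec:balls} is a streamlining of existing ideas. Remarks \ref{rem:credit1} and \ref{rem:credit2} describe the antecedents. No result from the cited papers is used in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equality at the second level forces a simplex}\label{sec:simplex}

\subsection{The cone over a convex body}

In the lemmas of this section, $K \subseteq \bR^d$ is compact and convex with nonempty interior. Put
\[
C = \{ t(v,1) : t \geq 0,\ v \in K \}, \qquad
C^* = \{ h \in \bR^{d+1} : \ip{h}{c} \geq 0 \text{ for all } c \in C \}.
\]
The convex cone $C$ is closed, so $C^{**} = C$. It has nonempty interior and contains no line. The definition of $\Wmax{}$ now reads
\begin{equation}\label{eq:max}
X \in \Wmax{}(K) \iff h \cdot (X, I) \geq 0 \text{ for all } h \in C^*.
\end{equation}

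\begin{definition}
A unit vector $f \in C^*$ is a \emph{contact normal} if some closed Euclidean ball of positive radius is contained in $C$ and meets the hyperplane $f^\perp$.
\end{definition}

\begin{lemma}\label{lem:span}
The contact normals span $\bR^{d+1}$.
\end{lemma}

\begin{proof}
For an interior point $p$ of $C$, let $\delta(p)$ be its distance to $\partial C$. The closed ball of radius $\delta(p)$ about $p$ lies in $C$, so $\ip{f}{p} \geq \delta(p)$ for every unit vector $f \in C^*$. This ball also contains a point of $\partial C$. A supporting hyperplane of the cone at that point has the form $f_p^\perp$ for a unit vector $f_p \in C^*$. Thus $f_p$ is a contact normal and $\ip{f_p}{p} = \delta(p)$.

Let $z \neq 0$, and fix an interior point $q$. The line $q + \bR z$ leaves $C$, so it contains an interior point $p$ with $\delta(p) < \delta(q)$. Then
\[
\ip{f_p}{p} = \delta(p) < \delta(q) \leq \ip{f_p}{q},
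\]
so $\ip{f_p}{z} \neq 0$. Hence no nonzero vector is orthogonal to all contact normals.
\end{proof}

\subsection{Off-diagonal entries and faces}

For $f \in C^*$, let
\[
V(f) = \spn (C \cap f^\perp)
\]
be the span of the face exposed by $f$. Note that a vector of $C$ is orthogonal to a sum of elements of $C^*$ exactly when it is orthogonal to each of them.

\begin{lemma}\label{lem:key}
Assume that $\Wmax{2}(K) = \Wmin{2}(K)$. Let $f, g \in C^*$, $x \in C \cap f^\perp$ and $y \in C \cap g^\perp$. If $z \in \bR^{d+1}$ satisfies
\begin{equation}\label{eq:det}
\ip{h}{z}^2 \leq \ip{h}{x} \ip{h}{y} \quad \text{for all } h \in C^*,
\end{equation}
then $z \in V(f+g)$.
\end{lemma}

\begin{proof}
If $x$ or $y$ is zero, then \eqref{eq:det} gives $\pm z \in C^{**} = C$, so $z = 0$. We may therefore assume that $x_{d+1}, y_{d+1} > 0$. Define
\[
Y_j = \begin{pmatrix} x_j & z_j/2 \\ z_j/2 & y_j \end{pmatrix}, \qquad 1 \leq j \leq d+1.
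\]
By \eqref{eq:det}, $h \cdot Y \geq 0$ for all $h \in C^*$. The case $h = (0,\ldots,0,1)$ of \eqref{eq:det} shows that $A = Y_{d+1}$ is positive definite, thanks to the factor $1/2$. Hence $A^{-1/2} Y A^{-1/2} = (X, I)$ for a $d$-tuple $X$, and $X \in \Wmax{2}(K)$ by \eqref{eq:max}.

By assumption, $(X,I) = \sum_k c_k \otimes P_k$ with $c_k \in K \times \{1\}$ and $P_k \geq 0$. So $Y = \sum_k c_k \otimes Q_k$, where $Q_k = A^{1/2} P_k A^{1/2} \geq 0$. Comparing entries gives
\[
x = \sum_k (Q_k)_{11} \, c_k, \qquad
y = \sum_k (Q_k)_{22} \, c_k, \qquad
z = 2 \sum_k \operatorname{Re} (Q_k)_{12} \, c_k.
\]
Suppose that $(Q_k)_{12} \neq 0$. Then both diagonal entries of $Q_k$ are strictly positive. Since $0 = \ip{f}{x} = \sum_l (Q_l)_{11} \ip{f}{c_l}$ is a sum of nonnegative terms, $\ip{f}{c_k} = 0$. In the same way, $\ip{g}{y} = 0$ gives $\ip{g}{c_k} = 0$. Thus every $c_k$ that contributes to $z$ lies in $C \cap (f+g)^\perp$.
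\end{proof}

\begin{lemma}\label{lem:faces}
Assume that $\Wmax{2}(K) = \Wmin{2}(K)$.
\begin{enumerate}
\item[(a)] If $f$ is a contact normal, then $V(f) = f^\perp$.
\item[(b)] If $f, g \in C^*$, then $V(f) \cap V(g) \subseteq V(f+g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After scaling, the ball in $C$ that meets $f^\perp$ has radius $1$. Its center $p$ satisfies $p \pm f \in C$, $\ip{f}{p} = 1$, and $\ip{h}{p} \geq \|h\|_2$ for all $h \in C^*$. If $z$ is a unit vector orthogonal to $f$, then for $h \in C^*$,
\[
\ip{h}{z}^2 \leq \|h\|_2^2 - \ip{h}{f}^2 \leq \ip{h}{p}^2 - \ip{h}{f}^2 = \ip{h}{p-f} \ip{h}{p+f}.
\]
Lemma \ref{lem:key}, with $x = p-f$, $y = p+f$ and $g = 0$, gives $z \in V(f)$.

(b) Any $z \in V(f) \cap V(g)$ can be written as $z = x' - x'' = y' - y''$, with $x', x'' \in C \cap f^\perp$ and $y', y'' \in C \cap g^\perp$. Put $x = x' + x''$ and $y = y' + y''$. For $h \in C^*$ we have $|\ip{h}{z}| \leq \ip{h}{x}$ and $|\ip{h}{z}| \leq \ip{h}{y}$. Multiplying these gives \eqref{eq:det}, so Lemma \ref{lem:key} applies.
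\end{proof}

\subsection{The characterization of simplices}

\begin{theorem}\label{thm:simplex}
For a nonempty compact convex set $K \subseteq \bR^d$, $d \geq 1$, the following conditions are equivalent.
\begin{enumerate}
\item $K$ is a simplex.
\item $\Wmax{}(K) = \Wmin{}(K)$.
\item $\Wmax{n}(K) = \Wmin{n}(K)$ for some $n \geq 2$.
\item $\Wmax{2^{d-1}}(K) = \Wmin{2^{d-1}}(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to prove that (1), (2) and (3) are equivalent. Indeed, (2) implies (4), and (4) implies (3) when $d \geq 2$, while (1) always holds when $d = 1$.

After an affine change of coordinates, the affine hull of $K$ is $\bR^k \times \{0\}$. The last $d-k$ matrices of every tuple in $\Wmax{}(K)$ then vanish, and deleting these coordinates does not affect (1)--(3). If $k = 0$, all three conditions hold. So we may assume that $K$ has nonempty interior.

(1) $\Rightarrow$ (2). Let $v_1, \ldots, v_{d+1}$ be the vertices of $K$, and let $\lambda_1, \ldots, \lambda_{d+1}$ be the barycentric coordinates. These affine functions are nonnegative on $K$. For $X \in \Wmax{}(K)$, the matrices $P_i = \lambda_i(X)$ are therefore positive, and they satisfy $\sum P_i = I$ and $\sum v_i \otimes P_i = X$.

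(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1). If $X \in \Wmax{2}(K)$ and $v \in K$, then $X \oplus (v \otimes I_{n-2})$ belongs to $\Wmax{n}(K) = \Wmin{n}(K)$. Compressing to the upper left corner gives $X \in \Wmin{2}(K)$. Hence Lemma \ref{lem:faces} is available.

By Lemma \ref{lem:span}, there is a basis $f_1, \ldots, f_{d+1}$ of $\bR^{d+1}$ consisting of contact normals. Let $u_1, \ldots, u_{d+1}$ be the dual basis, so that $\ip{f_j}{u_i} = \delta_{ij}$. Part (a) of Lemma \ref{lem:faces}, followed by repeated use of part (b), gives
\[
u_i \in \bigcap_{j \neq i} f_j^\perp = \bigcap_{j \neq i} V(f_j) \subseteq V\Big( \sum_{j \neq i} f_j \Big).
\]
The last space is thus nonzero, so $C$ contains a vector $c \neq 0$ orthogonal to every $f_j$ with $j \neq i$. Then $c = \ip{f_i}{c} u_i$ with $\ip{f_i}{c} > 0$, and hence $u_i \in C$. Write $u_i = t_i (v_i, 1)$ with $t_i > 0$ and $v_i \in K$. The points $v_i$ are affinely independent, and for every $v \in K$,
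\[
(v,1) = \sum_i t_i \ip{f_i}{(v,1)} \, (v_i, 1).
\]
The coefficients are nonnegative, and the last coordinate shows that they sum to $1$. So $K$ is the simplex with vertices $v_1, \ldots, v_{d+1}$.
\end{proof}

\begin{remark}
The two parts of Lemma \ref{lem:faces} exclude the two basic examples. For a disc, (a) fails because there are no facets. For a square, (b) fails because the cones over two opposite edges meet only in $0$, while their spans share a line. Also, the tuple $X$ in Lemma \ref{lem:key} is real. So whenever $K$ is not a simplex, $\Wmax{2}(K) \setminus \Wmin{2}(K)$ contains a tuple of real symmetric matrices.
\end{remark}

\begin{remark}\label{rem:credit1}
Using singular positive $2 \times 2$ matrices to restrict the terms of a decomposition is an established device. It appears in the planar case of \cite{HN}, and in the treatment of simplex-pointed sets in \cite[Lemma 6.3 and Theorem 8.8]{PSS}. Property (b) of Lemma \ref{lem:faces} has a close affine relative in work of Aubrun, M\"uller-Hermes and Pl\'avala \cite[Theorem 3]{AMP}. They show that a polytope is affinely equivalent to a product of simplices exactly when affine hulls commute with intersections of its faces. Passing to a nearest boundary point, as in Lemma \ref{lem:span}, is classical in convex geometry. Finally, the theorem of \cite{ALPP} concerns arbitrary pairs of proper cones, and we recover only its consequence for matrix convex sets.
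\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dilation constants of the $\ell^p$ balls}\label{sec:balls}

Call a nonempty finite set $E \subseteq \bR^d$ \emph{isotropic} if $E = -E$ and $\frac{1}{|E|} \sum_{\xi \in E} \xi_i \xi_j = \delta_{ij}$. The two examples we need are $\{-1,1\}^d$ and $\{\pm \sqrt{d} \, e_j : 1 \leq j \leq d\}$. If $E$ is isotropic, then every tuple $X$ satisfies
\begin{equation}\label{eq:average}
\frac{1}{|E|} \sum_{\xi \in E} (\xi \cdot X)^2 = \sum_j X_j^2 .
\end{equation}

\begin{lemma}\label{lem:square}
Let $E$ be isotropic, and let $Y_1, \ldots, Y_d$ be bounded self-adjoint operators with $\sum Y_j^2 \leq I$. Then there are operators $P_\xi \geq 0$, $\xi \in E$, with $\sum P_\xi = I$ and $\sum \xi \otimes P_\xi = Y$.
\end{lemma}

\begin{proof}
Take
\[
P_\xi = \frac{1}{2|E|} \Big( (I + \xi \cdot Y)^2 + I - \sum_j Y_j^2 \Big) \geq 0 .
\]
These operators sum to $I$, by \eqref{eq:average} and the symmetry of $E$. Only the part of $P_\xi$ that is odd in $\xi$ contributes to $\sum_\xi \xi_j P_\xi$, so this sum equals $\frac{1}{|E|} \sum_\xi \xi_j (\xi \cdot Y) = Y_j$.
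\end{proof}

For the lower bound we use the anticommuting self-adjoint unitaries
\[
F_j = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}^{\otimes (j-1)} \otimes \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} \otimes I_2^{\otimes (d-j)}, \qquad 1 \leq j \leq d.
\]
They satisfy $(u \cdot F)^2 = \|u\|_2^2 \, I$, so $\|u \cdot F\| = \|u\|_2$ for all $u \in \bR^d$.

\begin{lemma}\label{lem:trace}
If $F = \sum_k v_k \otimes P_k$ with $v_k \in \bR^d$, $P_k \geq 0$ and $\sum P_k = I$, then $\max_k \|v_k\|_2 \geq d$.
\end{lemma}

\begin{proof}
With $\tau$ denoting the normalized trace,
\[
d = \sum_j \tau(F_j^2) = \sum_k \tau\big( P_k \, (v_k \cdot F) \big) \leq \sum_k \tau(P_k) \|v_k\|_2 \leq \max_k \|v_k\|_2 . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:balls}
For all $d \geq 1$ and $p \in [1,\infty]$, we have $\theta(\ball{p}) = d^{1-|1/p-1/2|}$.
\end{theorem}

\begin{proof}
For $r \in [1,\infty]$, put $a_r = d^{\min(1/r,\,1/2)}$. Let $E_r = \{-1,1\}^d$ if $r \geq 2$, and $E_r = \{\pm\sqrt{d}\,e_j : 1 \leq j \leq d\}$ if $r < 2$. Then
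\begin{equation}\label{eq:norms}
\|\xi\|_r = a_r \quad (\xi \in E_r), \qquad\qquad \|u\|_2 \leq \frac{\sqrt{d}}{a_r} \|u\|_r \quad (u \in \bR^d).
\end{equation}
Let $q$ be the exponent conjugate to $p$. The claimed constant is $a_p a_q$, and $X \in \Wmax{}(\ball{p})$ means that $\|u \cdot X\| \leq \|u\|_q$ for all $u \in \bR^d$.

For such an $X$, identity \eqref{eq:average} with $E = E_q$ gives $\sum X_j^2 \leq a_q^2 I$. Apply Lemma \ref{lem:square} to $X/a_q$ and the set $E_p \subseteq a_p \ball{p}$. It yields $X \in a_p a_q \cdot \Wmin{}(\ball{p})$.

Conversely, suppose that $\Wmax{}(\ball{p}) \subseteq t \cdot \Wmin{}(\ball{p})$. By \eqref{eq:norms}, the tuple $(a_q/\sqrt{d})\, F$ belongs to $\Wmax{}(\ball{p})$. So $F$ has a decomposition as in Lemma \ref{lem:trace} with $\|v_k\|_p \leq t \sqrt{d}/a_q$. By \eqref{eq:norms} again, $\|v_k\|_2 \leq td/(a_p a_q)$, and Lemma \ref{lem:trace} gives $t \geq a_p a_q$.
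\end{proof}

Lemma \ref{lem:square} also gives the commuting dilation of \cite[Theorem 6.7]{PSS} without induction.

\begin{corollary}
Let $X_1, \ldots, X_d$ be self-adjoint contractions on a Hilbert space $H$, and let $b_1, \ldots, b_d > 0$ satisfy $\sum b_j^{-2} \leq 1$. Then there are an isometry $W : H \to H \otimes \bC^{2^d}$ and commuting self-adjoint operators $N_j$ with $\|N_j\| \leq b_j$ and $X_j = W^* N_j W$. In particular, one may take every $b_j$ equal to $\sqrt{d}$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:square} to $Y_j = X_j/b_j$ and $E = \{-1,1\}^d$. Put $Wh = (P_\xi^{1/2} h)_{\xi \in E}$ and $N_j = \bigoplus_{\xi \in E} b_j \xi_j I_H$.
\end{proof}

\begin{remark}\label{rem:credit2}
Anticommuting unitaries are the extremal example in \cite{DDSS} and \cite{PSS}, and Lemma \ref{lem:trace} is a tracial form of the estimate used there. The averaging in \eqref{eq:average} is that of \cite[Lemma 6.5]{PSS}. Decompositions of the identity into rank one matrices were used to build dilations in \cite[Section 7]{DDSS} and \cite[Theorem 4.5]{PSS}. Choosing the operators $P_\xi$ to be sums of squares is an idea from the theory of joint measurability, see \cite{Des}, and we claim no priority for it.
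\end{remark}

\end{document}
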